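\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\D}{\mathfrak D}
\newcommand{\F}{\mathfrak F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cS}{\mathcal S}
\newcommand{\er}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\def\d{{\rm d}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Quantum electrodynamics of relativistic bound states:\\
arbitrary couplings and the infrared limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cutoff Hamiltonian of Barbaroux, Dimassi and Guillot for electrons, positrons and photons in a Coulomb field. For square integrable kernels it is self-adjoint at all values of the coupling constants, and under the usual infrared condition it has a ground state at all these values.

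Without infrared condition, and at small photon coupling, we find a necessary and sufficient condition for a ground state to exist. The Dirac current satisfies it, so that the infrared cutoff can be removed. Examples show that the infrared condition and the smallness of the coupling cannot both be dropped, even for the Dirac current.
\end{abstract}

\section{Introduction}

In \cite{BDG}, Barbaroux, Dimassi and Guillot introduced a Hamiltonian with cutoffs for the quantized Dirac-Coulomb field coupled to photons in Coulomb gauge. Their existence theorem for a ground state has two restrictions. Both coupling constants must be small, and the photon kernel $G$ must satisfy the infrared condition $\int|G(k)|^2|k|^{-2}\d k<\infty$. The second restriction excludes the physical behaviour $|G(k)|\sim|k|^{-1/2}$.

We show that either restriction can be removed, but not both. With the infrared condition, a ground state exists for all couplings, and no weaker condition on the size of $G$ is sufficient. Without it, we decide at small photon coupling exactly when a ground state exists. The same criterion holds at any coupling for a dense set of one-body perturbations.

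The closest earlier result is due to Takaesu. For a free Dirac field with spatial cutoffs he obtained a ground state first at small coupling \cite{T1}, and then at all couplings \cite{T2}. The latter result assumes, in our notation, $\int|G(k)|^2|k|^{-4}\d k<\infty$, together with differentiability and localization conditions on the cutoffs. Results at arbitrary coupling for other models are in \cite{Ge,AGG,AFG}.

Infrared singular couplings are well understood for the two-level spin-boson model. It has a ground state at small coupling \cite{HH,BBKM,HHS,Hi} and none at large coupling \cite{BHKP}. Criteria for more general models with a positivity property are given in \cite{HP}. These works rely on the spin-flip symmetry or on a positive path measure. Our criterion needs neither, and it applies to infinitely many fermionic modes.

Several ideas are borrowed. Hasler, Hinrichs and Siebert \cite{HHS} saw that a bounded susceptibility gives a bounded photon number. We bound the susceptibility by adding photons shell by shell, as in Pizzo's method \cite{Pi,BBKM}. The displaced representation of the photon field is used in \cite{Ar,DG,CF}, and the argument excluding ground states comes from \cite{AHH,DG}. Our compactness lemma is a variant of arguments in \cite{GJ,Le}, and our bound on quartic terms follows Christiansen \cite{Ch}.

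\section{The quantized fields and the Hamiltonian}

\subsection{Electrons and positrons}

We take $\hbar=c=1$. Let $H_D$ be the Dirac-Coulomb operator on $\HH=L^2(\er^3;\C^4)$, with mass $m_0$ and nuclear charge $1\le Z\le118$ (see \cite{Th}). Let $\HH_\pm$ be its positive and negative spectral subspaces. Its lowest positive eigenvalue $E_0$ satisfies $m_0/2\le E_0<m_0$, and $|H_D|\ge E_0$.

Let $\F_D$ be the Fermi-Fock space over $\HH_+\oplus\overline{\HH_-}$, with number operator $N_D$ and Dirac field $\psi$. As in \cite{BDG}, $d\Gamma(H_D)$ denotes the second quantization of $|H_D|$, so that $d\Gamma(H_D)\ge E_0N_D$. A \emph{Wick monomial} of degree $d$ with kernel $F\in\ell^2$ is an expression
$$
w=\sum F_{i_1\dots i_d}\,b^*_{i_1}\cdots b^*_{i_p}b_{i_{p+1}}\cdots b_{i_d},
$$
where the $b_i$ are the annihilation operators of an orthonormal basis.

Let $\cS$ be the real Hilbert space of self-adjoint Hilbert-Schmidt operators on $\HH$, and $\cS_\C$ its complexification. We write $|y|$ for the Hilbert-Schmidt norm and $\xi\cdot y=\Tr(\xi y)$. For $y\in\cS_\C$ and an orthonormal basis $(u_i)$ of $\HH$, put
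$$
V(y)=\sum_{i,j}\la u_i,yu_j\ra\,{:}\psi^*(u_i)\psi(u_j){:}\ .
$$
This is a sum of four Wick monomials of degree two, and $V(y)^*=V(y^*)$. We write $\la A\ra_\Psi=\la\Psi,A\Psi\ra$, in the sense of forms. For a unit vector $\Psi\in\D(N_D^{1/2})$, we define $\xi_\Psi\in\cS$ by $\xi_\Psi\cdot y=\la V(y)\ra_\Psi$.

\subsection{Photons}

The variable $k$ stands for the momentum and the polarization of a photon, and $\omega(k)=|k|$. The photon Fock space is $\F_{ph}$, with energy $H_{ph}$ and number operator $N_{ph}$. On $\F=\F_D\otimes\F_{ph}$ we set $H_0=d\Gamma(H_D)+H_{ph}$. For a function $v(k)$ whose values are scalars or operators on $\F_D$, we set
$$
\phi(v)=\int\big(v(k)\otimes a^*(k)+v(k)^*\otimes a(k)\big)\,\d k .
$$

\subsection{The total Hamiltonian and the main results}

Let $k\mapsto G(k)\in\cS_\C$ be measurable, and let
$$
C_\beta=\Big(\int|G(k)|^2\,\omega(k)^{-\beta}\,\d k\Big)^{1/2},\qquad\beta=0,1,2 .
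$$

\begin{defi}
Assume that $C_0$ and $C_1$ are finite. Let $H_I^{(2)}$ be a symmetric finite sum of Wick monomials of degrees two and four with square summable kernels. For $g_1,g_2\in\er$ we set
$$
K=d\Gamma(H_D)+g_2H_I^{(2)},\qquad H=K+H_{ph}+g_1\,\phi\big(V(G)\big).
$$
\end{defi}

This class contains the Hamiltonians of \cite{BDG}, with the photon interaction written as in Section~3.1 of that paper. Our $C_\beta$ are finite exactly when theirs are.

\begin{theo}\label{thm1}
For all $g_1,g_2\in\er$, the operator $H$ is self-adjoint on $\D(H_0)$ and bounded below.
\end{theo}

\begin{theo}\label{thm2}
If $C_2<\infty$, then $H$ has a ground state for all $g_1,g_2\in\er$.
\end{theo}

We now drop the condition $C_2<\infty$. Let $E(y)=\inf\sigma(H+V(y))$ for $y\in\cS$, and $E=E(0)$. For $\xi\in\cS$ put
$$
f_\xi(k)=-g_1\,\frac{\xi\cdot G(k)}{\omega(k)},\qquad
x_\xi=g_1\int\big(\overline{f_\xi}\,G+f_\xi\,G^*\big)\,\d k\in\cS .
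$$
The substitution $a(k)\to a(k)+f_\xi(k)$ turns $H$ into the \emph{displaced Hamiltonian}
$$
H^\xi=H+V(x_\xi)+\phi(\omega f_\xi)+\|\omega^{1/2}f_\xi\|^2 .
$$
It is defined on $\D(H_0)$ for every $\xi$, although the substitution is unitarily implemented only when $f_\xi\in L^2$.

\begin{theo}\label{thm3}
Suppose that $\inf\sigma(K)$ is an isolated simple eigenvalue of $K$. There is $\epsilon_K>0$, depending only on $K$, such that the following holds whenever $g_1^2(C_0^2+C_1^2)\le\epsilon_K$.
\begin{itemize}
\item[(i)] There are $\xi\in\cS$ and $L<\infty$ such that
\begin{equation}\label{S}
E(y)\ge E+\xi\cdot y-\tfrac14L|y|^2\qquad\text{for all }y\in\cS .
\end{equation}
\item[(ii)] $H^\xi$ has a normalized ground state $\Phi$, and $\xi_\Phi=\xi$.
\item[(iii)] $H$ has a ground state if and only if
\begin{equation}\label{crit}
g_1^2\int\frac{|\la\Phi,V(G(k))\Phi\ra|^2}{\omega(k)^2}\,\d k<\infty .
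\end{equation}
\item[(iv)] The ground states of $H^\xi$ and of $H$ are unique up to a scalar.
\end{itemize}
For small $|g_2|$ the hypothesis on $K$ holds, and $\epsilon_K$ can be chosen independent of $g_2$.
\end{theo}

Since $E(y)$ is concave, \eqref{S} implies $\xi=\nabla E(0)$. We refer to \eqref{S} as \emph{finite susceptibility}.

\begin{theo}\label{thm4}
Let $g_1,g_2$ be arbitrary. For all $x$ in a dense subset of $\cS$, statements (i)--(iii) of Theorem~\ref{thm3} hold with $H+V(x)$ in place of $H$.
\end{theo}

We turn to the interaction of quantum electrodynamics. Let $Tu={\rm diag}(\sigma_2,\sigma_2)\,\bar u$ be the time reversal on $\HH$. We call $(\Lambda,\kappa)$ an \emph{admissible cutoff} if
\begin{itemize}
\item $\Lambda\in\cS$ commutes with $T$, and $\nabla\Lambda$ is Hilbert-Schmidt;
\item $\kappa$ is a bounded, real, even function on $\er^3$ with compact support.
\end{itemize}
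Let $\psi_\Lambda$ be the Dirac field smeared by $\Lambda$, let $\varrho={:}\psi_\Lambda^\dagger\psi_\Lambda{:}$, and let $\varepsilon(k)$ be the real polarization vectors. The current coupling and the Coulomb interaction are
\begin{equation}\label{phys}
G(k)=\frac{\kappa(k)}{|k|^{1/2}}\,\Lambda\,\varepsilon(k)\cdot\boldsymbol\alpha\,e^{-ik\cdot x}\Lambda,
\qquad
H_I^{(2)}=\frac12\iint\frac{\varrho(x)\varrho(x')}{|x-x'|}\,\d x\,\d x'-{\rm const},
\end{equation}
where the constant is the vacuum expectation. If $\kappa=1$ near $0$ and $\Lambda\boldsymbol\alpha\Lambda\ne0$, then $C_2=\infty$.

\begin{corr}\label{cor}
For every admissible cutoff, the Hamiltonian with interaction \eqref{phys} has a unique ground state when $|g_1|+|g_2|$ is small. The same is true for any $g_2$ such that $\inf\sigma(K)$ is an isolated simple eigenvalue, provided $|g_1|$ is small.
\end{corr}

The last theorem shows that Theorem~\ref{thm2} and Corollary~\ref{cor} cannot be merged.

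\begin{theo}\label{thm5}
\begin{itemize}
\item[(i)] Let $f$ and $\omega^{-1/2}f$ be in $L^2$, and $\omega^{-1}f\notin L^2$. There is a kernel with $|G(k)|\le|f(k)|$ such that, for $g_2=0$ and every $g_1\ne0$, $H$ has no ground state.
\item[(ii)] For every $g_2\in\er$ there are an admissible cutoff and a value of $g_1$ for which the Hamiltonian with interaction \eqref{phys} has no ground state.
\end{itemize}
\end{theo}

The operator $\Lambda$ in (ii) is only axially symmetric. We do not decide what happens at large $g_1$ for rotation invariant cutoffs, or along the curve $g_2=g_1^2$.

\section{Proof of Theorem~\ref{thm1}}\label{S3}

In Sections~\ref{S3}--\ref{S5} we absorb $g_1$ into $G$ and write $v(k)=V(G(k))$. The letter $c$ denotes absolute constants.

In Sections~\ref{S3} and~\ref{S4} one may add to $v$ a scalar function $f$, replacing $|G|$ by $|G|+|f|$ in $C_\beta$. One may also replace $\omega$ by $\omega+m$ with $m>0$. The proofs are unchanged, so the results apply to $H^\xi$ and to massive photons.

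\begin{lem}\label{wick}
A Wick monomial $w$ of degree $d\le4$ with kernel $F$ satisfies
$$
\|w\Psi\|\le c\,\|F\|\,\|(N_D+1)^{s}\Psi\| ,
$$
with $s=0$ for $d\le1$, $s=\frac12$ for $d=2,3$, and $s=1$ for $d=4$.
\end{lem}

\begin{proof}
It suffices to consider finite sums. The case $d=1$ follows from the anticommutation relations.

Let $d=2$ or $4$, and assume the bound for degree $d-1$, with exponent $s'$. Since $w$ changes $N_D$ by a fixed amount, the bounds for $w$ and $w^*$ are equivalent. We may thus assume that $w=\sum_ib_i^*w_i$, where $w_i$ has degree $d-1$ and kernel $F_i$, and $\sum_i\|F_i\|^2=\|F\|^2$. Then
$$
|\la\Psi',w\Psi\ra|\le\|N_D^{1/2}\Psi'\|\Big(\sum_i\|w_i\Psi\|^2\Big)^{1/2}
\le c\|F\|\,\|N_D^{1/2}\Psi'\|\,\|(N_D+1)^{s'}\Psi\| .
$$
Applying this in each particle sector gives the bound with $s=s'+\frac12$.

For $d=3$ we use $w^*w\le w^*w+ww^*$, as in \cite{Ch}. Expand both products by Wick's theorem. The terms without contraction cancel because $d$ is odd. Every other term has the form $\pm\sum_I{:}w_I\,w_I'^{\,*}{:}$. Here $I$ runs over $r$-tuples of indices, $1\le r\le3$, and each of $w_I$, $w_I'$ arises from $w$ by deleting $r$ factors and freezing their indices at $I$.

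By Wick's theorem again, such a term equals $\pm\sum_Iw_Iw_I'^{\,*}$ plus terms of the same form with larger $r$. Hence $w^*w+ww^*$ is a combination, with absolute coefficients, of finitely many sums $\sum_Iw_Iw_I'^{\,*}$. The monomials in these sums have degree at most two, so
$$
\sum_I\|w_I^*\Psi\|\,\|w_I'^{\,*}\Psi\|\le c\|F\|^2\|(N_D+1)^{1/2}\Psi\|^2 .\qedhere
$$
\end{proof}

\begin{rema}
{\rm Proposition~3.4 in the arXiv version of \cite{BDG} bounds monomials made of annihilation operators by the $L^2$ norm of the kernel alone. This fails in general. The operator $w=n^{-1/2}\sum_{i\le n}b_{2i-1}b_{2i}$ has a kernel of norm one, while $\|w+w^*\|=n^{1/2}$. Lemma~\ref{wick} takes the place of that proposition.}
\end{rema}

The next lemma is proved in the Appendix.

\begin{lem}\label{field}
We have
\begin{align}
\|\phi(v)\Psi\|&\le c\,(C_0+C_1)\,\|(N_D+1)^{1/2}(H_{ph}+1)^{1/2}\Psi\|,\label{f1}\\
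\pm\phi(v)&\le c\,C_0\,(N_D+N_{ph}+1),\label{f2}\\
H_{ph}+\phi(v)&\ge-\int v(k)^*v(k)\,\omega(k)^{-1}\d k\ \ge\ -c\,C_1^2\,(N_D+1).\label{f3}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix an orthonormal basis $(y_i)$ of $\cS$ consisting of operators of finite rank. Each $V(y_i)$ is bounded. The kernels $G_r=\sum_{i\le r}(y_i\cdot G)\,y_i$ converge to $G$ in the norm $C_0+C_1$, and $\phi(V(G_r))$ is $H_{ph}^{1/2}$-bounded. By \eqref{f1}, $\phi(v)$ has relative bound zero with respect to $H_0$.

Likewise $H_I^{(2)}$ is approximated by finite sums, which are bounded operators. By Lemma~\ref{wick} it also has relative bound zero. The Kato-Rellich theorem concludes the proof.
\end{proof}

In particular $H_0\le2H+{\rm const}$. Moreover $\inf\sigma(H)$ depends continuously on the kernels, in the norms used above.

\section{Proof of Theorem~\ref{thm2}}\label{S4}

We need the standard pull-through formula, whose proof is recalled in the Appendix.

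\begin{lem}\label{pull}
If $\Phi$ is a ground state of $H$, then for a.e.\ $k$
$$
a(k)\Phi=-\big(H-E+\omega(k)\big)^{-1}v(k)\Phi .
$$
\end{lem}

The following lemma shows that a bound on the photon number is all one needs. No regularity of the kernels is involved.

\begin{lem}\label{compact}
Suppose that there are unit vectors $\Psi_l$ with $\la H\ra_{\Psi_l}\to E$ and $\sup_l\la N_{ph}\ra_{\Psi_l}<\infty$. Then $H$ has a ground state.
\end{lem}

\begin{proof}
Let $N=N_D+N_{ph}$. Since $\la H_0\ra_{\Psi_l}$ is bounded, $\la N\ra_{\Psi_l}\le M$ for some $M$.

Let $h$ be the one-particle energy on the direct sum of the electron, positron and photon spaces. Choose an orthonormal basis $(e_i)$ such that each $e_i$ lies in one of these three spaces and in the range of some $1_{[j,j+1)}(h)$. Put $u_i=h^{1/2}e_i$, and let $A(u_i)$ be the corresponding annihilation operator. The $u_i$ are total, and as forms
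\begin{equation}\label{kin}
H_0=\sum_iA(u_i)^*A(u_i).
\end{equation}
Let $p_r$ be the projection onto the span of $u_1,\dots,u_r$. Let $\F_r\subset\F$ be the Fock space over its range, and $\Pi_r$ the projection onto $\F_r$. We factorize $\F\simeq\F_r\otimes\F_r'$ so that $A(u_1),\dots,A(u_r)$ act on the first factor only.

On $\F_r$ the operator $N$ has compact resolvent. After passing to a subsequence, the reduced density matrices of $\Psi_l$ on $\F_r$ therefore converge in trace norm, for each $r$, to a density matrix $\Gamma_r$. For $s>r$, $\Gamma_r$ is a partial trace of $\Gamma_s$. The numbers $n_r=\Tr N\Gamma_r$ increase and are at most $M$.

Regard the $\Gamma_r$ as operators on $\F$, and put $\delta=n_s-n_r$. Then $\Tr(1-\Pi_r)\Gamma_s\le\delta$, which gives $\|\Gamma_s-\Pi_r\Gamma_s\Pi_r\|_1\le2\sqrt\delta$. Also $\Gamma_r-\Pi_r\Gamma_s\Pi_r$ is nonnegative with trace at most $\delta$. So $(\Gamma_r)$ converges in trace norm to a density matrix $\Gamma$. Its reduced density matrices are the $\Gamma_r$, and $\Tr N\Gamma\le M$.

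Each partial sum in \eqref{kin} is a nonnegative operator on some $\F_r$. Hence $\Tr H_0\Gamma\le\liminf\la H_0\ra_{\Psi_l}$.

Let $H_I=H-H_0$, and let $H_{I,r}$ be obtained by applying $p_r$ to every variable of its kernels. By Lemma~\ref{wick} and \eqref{f2}, $\pm(H_I-H_{I,r})\le\delta_r(N+1)$ with $\delta_r\to0$. The operator $H_{I,r}$ acts on $\F_r$ and is $N^{1/2}$-bounded. Trace norm convergence and the bound on $N$ thus give $\la H_{I,r}\ra_{\Psi_l}\to\Tr H_{I,r}\Gamma$. Consequently $\la H_I\ra_{\Psi_l}\to\Tr H_I\Gamma$.

We obtain $\Tr H\Gamma\le E$. Every eigenvector of $\Gamma$ with nonzero eigenvalue is therefore a ground state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $0<m\le1$. Every minimizing sequence for $H+mN_{ph}$ has bounded photon number. By Lemma~\ref{compact}, this operator has a normalized ground state $\Phi_m$, with energy $E_m$.

Since $\D(H_0)\cap\D(N_{ph})$ is a core for $H$, we have $E_m\to E$ as $m\to0$. Hence $\la H\ra_{\Phi_m}\to E$, and $\la N_D\ra_{\Phi_m}$ is bounded. By Lemma~\ref{pull},
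$$
\la N_{ph}\ra_{\Phi_m}=\int\|a(k)\Phi_m\|^2\d k\le c\,C_2^2\,\la N_D+1\ra_{\Phi_m}.
$$
A second application of Lemma~\ref{compact} gives the result.
\end{proof}

\section{Proofs of Theorems~\ref{thm3} and~\ref{thm4}}\label{S5}

Write $V^\xi(y)=V(y)-\xi\cdot y$ and $v^\xi(k)=V^\xi(G(k))$. Then
$$
H^\xi=K+V(x_\xi)+H_{ph}+\phi(v^\xi)+\|\omega^{1/2}f_\xi\|^2,\qquad|x_\xi|\le2|\xi|C_1^2 .
$$
If $f_\xi\in L^2$, a Weyl operator conjugates $H+V(y)$ to $H^\xi+V(y)$. In general we displace by $f_\xi1_{\{\omega>\delta\}}$ and let $\delta\to0$. By continuity in the kernels,
\begin{equation}\label{same}
\inf\sigma\big(H^\xi+V(y)\big)=E(y)\qquad\text{for all }\xi,y\in\cS .
\end{equation}

\subsection{Consequences of finite susceptibility}

\begin{prop}\label{criterion}
Let the coupling constants be arbitrary, and assume \eqref{S}. Then statements (ii) and (iii) of Theorem~\ref{thm3} hold. Every normalized ground state of $H^\xi$ satisfies $\la N_{ph}\ra\le8LC_1^2$.
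\end{prop}

\begin{proof}
Let $B$ be $H-E$ or $H^\xi-E$. Using \eqref{same} and optimizing over $y$, we see that \eqref{S} is equivalent to
\begin{equation}\label{S'}
|\xi_\Psi-\xi|^2\le L\la B\ra_\Psi\qquad\text{for all unit vectors }\Psi .
\end{equation}
In particular $\xi_\Phi=\xi$ for every normalized ground state $\Phi$ of $B$.

Inequality \eqref{S'} says that $|\la V^\xi(y)\ra_\Psi|\le\sqrt L\,|y|\,\|\Psi\|\,\|B^{1/2}\Psi\|$ for $y\in\cS$. Apply this to $\Psi'\pm s\Psi$ with $|s|=\|\Psi'\|/\|\Psi\|$, and split $G(k)$ into its real and imaginary parts. This gives
\begin{equation}\label{polar}
|\la\Psi',v^\xi(k)\Psi\ra|\le\sqrt{2L}\,|G(k)|\,\big(\|\Psi\|\,\|B^{1/2}\Psi'\|+\|\Psi'\|\,\|B^{1/2}\Psi\|\big).
\end{equation}

Let $m\ge0$, and let $\Phi$ be a normalized ground state of $B+mN_{ph}$, with eigenvalue $\delta\ge0$. Put $\omega_m=\omega(k)+m$ and
$$
R(k)=(B+mN_{ph}-\delta+\omega_m)^{-1}v^\xi(k)\Phi,\qquad X=\la R(k),v^\xi(k)\Phi\ra .
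$$
Then $\|R\|^2\le X/\omega_m$, $\|B^{1/2}R\|^2\le X(1+\delta/\omega_m)$ and $\|B^{1/2}\Phi\|^2\le\delta$. By \eqref{polar}, $X\le8L|G(k)|^2(1+\delta/\omega_m)$. Therefore
\begin{equation}\label{R}
\|R(k)\|^2\le8L\,|G(k)|^2\Big(\frac1{\omega_m}+\frac\delta{\omega_m^2}\Big).
\end{equation}

Take $B=H^\xi-E$. Then $a(k)\Phi=-R(k)$ by Lemma~\ref{pull}, and the case $m=\delta=0$ gives the last assertion.

For $m>0$ a ground state $\Phi_m$ exists by Lemma~\ref{compact}. Its eigenvalue $\delta(m)$ is concave and $\delta(0+)=0$. By the variational principle, $\la N_{ph}\ra_{\Phi_m}\le\delta(m)/m$, and $\delta'(m)=\la N_{ph}\ra_{\Phi_m}$ wherever the derivative exists. Integrating \eqref{R} over $k$, we get
$$
\delta'(m)\le8LC_1^2+q(m)\,\delta(m),\qquad q(m)=8L\int\frac{|G(k)|^2}{(\omega(k)+m)^2}\,\d k .
$$
Now $\int_0^\infty q(m)\,\d m=8LC_1^2$ is finite. Gronwall's lemma yields $\delta(m)\le8LC_1^2e^{8LC_1^2}m$. So $\la N_{ph}\ra_{\Phi_m}$ stays bounded as $m\to0$, and Lemma~\ref{compact} gives a ground state of $H^\xi$. This proves (ii).

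Condition \eqref{crit} means that $f_\xi\in L^2$. If it holds, $H$ is unitarily equivalent to $H^\xi$. Conversely, let $\Phi$ be a normalized ground state of $H$. With $B=H-E$ and $m=\delta=0$, Lemma~\ref{pull} reads
$$
a(k)\Phi=f_\xi(k)\Phi-R(k),
$$
and $\|R(\cdot)\|\in L^2$ by \eqref{R}. Choose $\eta\in\D(N_{ph}^{1/2})$ with $\la\eta,\Phi\ra\ne0$. Since $\|a^*(f)\eta\|\le\|f\|\,\|(N_{ph}+1)^{1/2}\eta\|$, the function $k\mapsto\la\eta,a(k)\Phi\ra$ is in $L^2$. Hence $f_\xi\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Lemma~\ref{wick}, $E(y)\ge-C(1+|y|^2)$ for some $C$. The concave function $E$ is thus continuous on $\cS$.

We use the density theorem for proximal subgradients \cite[Ch.~1, Thm.~3.1]{CLSW}. It states that a real lower semicontinuous function $E$ on a real Hilbert space has a dense set of points $x$ with the following property: for some $\xi$ and $L$,
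$$
E(x+y)\ge E(x)+\xi\cdot y-\tfrac14L|y|^2\qquad\text{for all small }y .
$$
By the quadratic lower bound, the inequality extends to all $y$ after increasing $L$. Proposition~\ref{criterion} then applies to $H+V(x)$.
\end{proof}

\subsection{Proof of (i) of Theorem~\ref{thm3}}

Let $e_K=\inf\sigma(K)$, with normalized eigenvector $\varphi_K$, and let $\rho_0$ be the gap above $e_K$. Fix $c_0$ such that $\|V(y)\Psi\|\le c_0|y|\,\|(N_D+1)^{1/2}\Psi\|$. Since $K\ge\frac12d\Gamma(H_D)-{\rm const}$, there is $M$ such that
$$
c_0^2(N_D+1)\le\tfrac12M\big(1+(K-e_K)/\rho_0\big).
$$
We set
$$
\theta=\frac1{288},\quad\rho_n=\theta^n\rho_0,\quad S=\frac{4M}{\rho_0},\quad L=\frac{8M}{\rho_1}=576\,S,\quad\epsilon=2C_1^2+\frac{C_0^2}{\rho_0}.
$$
From now on $\epsilon$ is small. The threshold, and all constants $C$, depend only on $M$ and $\rho_0$.

If an operator $A$ satisfies $A\ge K-C\epsilon(N_D+1)$ and $\inf\sigma(A)\le e_K+C\epsilon$, then for small $\epsilon$
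\begin{equation}\label{apriori}
c_0^2(N_D+1)\le M\big(1+(A-\inf\sigma(A))/\rho_0\big).
\end{equation}

Divide the photon modes into shells $I_0=\{\omega\ge\rho_1\}$ and $I_n=\{\rho_{n+1}\le\omega<\rho_n\}$, $n\ge1$. The numbers
$$
\epsilon_n=\int_{I_n}|G(k)|^2\big(\omega(k)^{-1}+\rho_n^{-1}\big)\,\d k
$$
satisfy $\sum_n\epsilon_n\le\epsilon$.

Fix $J\ge1$, and let $H_J$ be the Hamiltonian with kernel $G1_{\{\omega\ge\rho_J\}}$. We omit the photons with $\omega<\rho_J$, which are decoupled. By Theorem~\ref{thm2}, $H_J$ has a normalized ground state $\Phi$. In this subsection we put $\xi=\xi_\Phi$. By \eqref{f3} and \eqref{apriori}, $|\xi|^2\le M$.

The displaced operator $H_J^\xi$ is unitarily equivalent to $H_J$. The corresponding ground state $\tilde\Phi$ has $\xi_{\tilde\Phi}=\xi$. By Lemma~\ref{pull},
\begin{equation}\label{centred}
\la\tilde\Phi,a(k)\tilde\Phi\ra=-\omega(k)^{-1}\la v^\xi(k)\ra_{\tilde\Phi}=0 .
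\end{equation}

We rebuild $H_J^\xi$ one shell at a time. Let $x$ be the operator $x_\xi$ formed with the truncated kernel, so that $|x|\le C\epsilon$. Let $T_j$ be the free energy of the photons in $I_j$, and $W_j=\phi(v^\xi1_{I_j})$. For $0\le n\le J$ define
$$
A_n=K+V(x)+\sum_{j<n}(T_j+W_j),\qquad e_n=\inf\sigma(A_n),\qquad B_n=A_n-e_n ,
$$
on the Fock space of the fermions and of the photons in $I_0,\dots,I_{n-1}$. We extend these operators to the larger spaces by tensoring with the identity.

The operator $A_J$ equals $H_J^\xi$ up to a constant. Trial vectors with no photon in $I_n$ show that $e_{n+1}\le e_n$. By \eqref{f3}, inequality \eqref{apriori} holds for each $A_n$.

\begin{prop}\label{induction}
For small $\epsilon$, the following holds for all $0\le n\le J$.
\begin{itemize}
\item[$(a_n)$] $B_n$ has a normalized ground state $\varphi_n$, and $B_n\ge\frac12\rho_n$ on $\varphi_n^\perp$. We put $\xi_n=\xi_{\varphi_n}$.
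\item[$(b_n)$] For $y\in\cS$ with $|y|=1$,
$$
s_n(y):=\|B_n^{-1/2}V^{\xi_n}(y)\varphi_n\|^2\le\tfrac12S+10^6L^2\theta^{-3}\sum_{j<n}\epsilon_j\le S .
$$
\item[$(c_n)$] $|\xi_\Psi-\xi_n|^2\le L\la B_n\ra_\Psi$ for all unit vectors $\Psi$.
\end{itemize}
\end{prop}

Statement $(c_n)$ is equivalent to the family of inequalities
\begin{equation}\label{cop}
\pm V^{\xi_n}(y)\le\frac\eta2B_n+\frac L{2\eta}|y|^2,\qquad y\in\cS,\ \eta>0 .
\end{equation}
It therefore remains true on the larger spaces. The induction rests on three lemmas.

\begin{lem}\label{L1}
Assume $(a_n)$ and $(c_n)$. Let $n<n'\le J$, and let $T$, $W$ and $\sigma$ be the sums of $T_j$, $W_j$ and $\epsilon_j$ over $n\le j<n'$. Then
\begin{equation}\label{W}
\pm W\le3\sqrt{L\sigma}\,(B_n+T+\rho_n),
\end{equation}
and consequently
\begin{equation}\label{compare}
B_n\le2B_{n'}+\theta^2\rho_n .
\end{equation}
\end{lem}

\begin{proof}
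Let $I=I_n\cup\dots\cup I_{n'-1}$. Then $\int_I|G|^2/\omega\le\sigma$ and $\int_I|G|^2\le\rho_n\sigma$. Write $G1_I=\sum_i(f_i+if_i')\,y_i$ with real functions $f_i,f_i'$. We have
$$
\phi(v^{\xi_n}1_I)=\sum_iV^{\xi_n}(y_i)\otimes\phi(f_i)+\sum_iV^{\xi_n}(y_i)\otimes\phi(if_i').
$$
The self-adjoint operators $\phi(f_i)$ commute. In their joint spectral representation we can apply \eqref{cop} pointwise, and we find
$$
\pm\sum_{i\le r}V^{\xi_n}(y_i)\otimes\phi(f_i)\le\frac\eta2B_n+\frac L{2\eta}\sum_{i\le r}\phi(f_i)^2 .
$$
The same holds for the operators $\phi(if_i')$. Now use $\phi(f)^2\le4\|\omega^{-1/2}f\|^2\,T+2\|f\|^2$, let $r\to\infty$, and take $\eta=\sqrt{2L\sigma}$. This gives
\begin{equation}\label{Wn}
\pm\phi(v^{\xi_n}1_I)\le\sqrt{2L\sigma}\,(B_n+T+\rho_n).
\end{equation}

Next we compare $\xi_n$ with $\xi$. Take $n'=J$ for the moment. By \eqref{centred}, $W$ and $\phi(v^{\xi_n}1_I)$ have the same expectation in $\tilde\Phi$. If $\sqrt{2L\epsilon}\le\frac12$, we get from \eqref{Wn}
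$$
0\ge e_J-e_n=\la B_n+T+\phi(v^{\xi_n}1_I)\ra_{\tilde\Phi}\ge\tfrac12\la B_n\ra_{\tilde\Phi}-\tfrac12\rho_n .
$$
By $(c_n)$, it follows that $|\xi-\xi_n|^2\le L\rho_n$.

For any $n'$, the difference $W-\phi(v^{\xi_n}1_I)$ is the field operator of the scalar function $(\xi_n-\xi)\cdot G1_I$. As a form it is thus bounded by $\sqrt{L\sigma}\,(T+\rho_n)$. Together with \eqref{Wn} this proves \eqref{W}.

Finally $B_{n'}\ge B_n+T+W$, because $e_{n'}\le e_n$. So \eqref{compare} follows from \eqref{W} once $6\sqrt{L\epsilon}\le\theta^2$.
\end{proof}

\begin{lem}\label{L2}
For $n<J$, statements $(a_n)$, $(b_n)$, $(c_n)$ imply $(a_{n+1})$ and $(b_{n+1})$.
\end{lem}

\begin{proof}
Put $\rho=\rho_{n+1}$ and $B^0=B_n+T_n$. Zero is a simple eigenvalue of $B^0$, and the rest of its spectrum lies in $[\rho,\infty)$. For $|y|=1$ and $t,z\in\C$, consider
$$
B(t,z)=B^0+tW_n+zV^{\xi_n}(y).
$$
By \eqref{W} and $(c_n)$,
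$$
\pm W_n\le3\theta^{-1}\sqrt{L\epsilon_n}\,(B^0+\rho),\qquad
\pm V^{\xi_n}(y)\le\theta^{-1}\sqrt{L/\rho_n}\,(B^0+\rho).
$$
We restrict $(t,z)$ to the polydisc
$$
|t|\le t_0=\frac\theta{48\sqrt{L\epsilon_n}},\qquad|z|\le z_0=\frac\theta{16}\sqrt{\frac{\rho_n}L}.
$$
For small $\epsilon$ we have $t_0\ge2$. (If $\epsilon_n=0$, then $W_n=0$ and the lemma is obvious.) In this polydisc
$$
\big\|(B^0+\rho)^{-1/2}\big(B(t,z)-B^0\big)(B^0+\rho)^{-1/2}\big\|\le\tfrac18 .
$$
On the circle $|\zeta|=\rho/2$ we have $\|(B^0+\rho)(B^0-\zeta)^{-1}\|\le4$. A Neumann series shows that the circle lies in the resolvent set of $B(t,z)$. It therefore encloses exactly one eigenvalue $e(t,z)$, which is simple and analytic in $(t,z)$, with $|e(t,z)|\le\rho/2$. Conjugation by the parity of the number of photons in $I_n$ shows that $e(-t,z)=e(t,z)$.

For real $(t,z)$ we have $B(t,z)\ge\frac78B^0-\frac18\rho$. By the min-max principle, $e(t,z)$ is the lowest eigenvalue and the rest of the spectrum lies in $[\frac34\rho,\infty)$. Since $B(1,0)=A_{n+1}-e_n$ and $e(1,0)=e_{n+1}-e_n\le0$, we obtain $(a_{n+1})$.

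Let $u(t)=\partial_z^2e(t,0)$. By second order perturbation theory, $u(0)=-2s_n(y)$ and $u(1)=-2s_{n+1}(y)$. Cauchy's estimate gives $|u(t)|\le\rho/z_0^2=256L/\theta$. Since $u$ is even, $u(t)-u(0)$ vanishes to second order at $t=0$. By Schwarz's lemma,
$$
|s_{n+1}(y)-s_n(y)|\le\frac{256L}{\theta\,t_0^2}\le10^6L^2\theta^{-3}\epsilon_n .
$$
This proves $(b_{n+1})$, provided $10^6L^2\theta^{-3}\epsilon\le S/2$.
\end{proof}

\begin{lem}\label{L3}
Assume $(a_j)$ and $(b_j)$ for $j\le n$, and $(c_j)$ for $j<n$. Then $(c_n)$ holds.
\end{lem}

\begin{proof}
We start with an estimate at a level $j\le n$. Write a unit vector as $\Psi=\varphi_j\otimes\chi+\Psi^\perp$, where $\Psi^\perp$ is annihilated by the projection onto $\varphi_j$. Put $\mu=\la B_j\ra_\Psi$. By $(a_j)$, $\|\Psi^\perp\|^2\le2\mu/\rho_j$.

In $\la V^{\xi_j}(y)\ra_\Psi$, the diagonal term in $\varphi_j\otimes\chi$ vanishes. We bound the cross terms by $(b_j)$ and the remaining term by $(c_j)$. This gives
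\begin{equation}\label{d}
|\xi_\Psi-\xi_j|\le2\sqrt{S\mu}+\sqrt{2L/\rho_j}\;\mu .
\end{equation}
Note that $(c_j)$ was used only for vectors orthogonal to $\varphi_j$.

Now let $\lambda=\la B_n\ra_\Psi$. There are three cases.

\emph{Case 1: $\lambda\ge\rho_1$.} By \eqref{apriori},
$$
|\xi_\Psi-\xi_n|^2\le4M(1+\lambda/\rho_0)\le8M\lambda/\rho_1=L\lambda .
$$

\emph{Case 2: $\rho_{j+2}\le\lambda<\rho_{j+1}$ for some $0\le j<n$.} By \eqref{compare}, the expectation of $B_j$ is at most $3\lambda$, both in $\Psi$ and in $\varphi_n$. Apply \eqref{d} to these two vectors. Since $\lambda<\theta\rho_j$,
$$
|\xi_\Psi-\xi_n|\le\big(4\sqrt{3S}+6\sqrt{2\theta L}\big)\sqrt\lambda\le\sqrt{L\lambda}.
$$

\emph{Case 3: $\lambda<\rho_{n+1}$.} Unit vectors orthogonal to $\varphi_n$ have energy at least $\rho_n/2>\rho_{n+1}$, so Cases 1 and 2 prove $(c_n)$ for them. We may thus use \eqref{d} with $j=n$, and we find
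$$
|\xi_\Psi-\xi_n|\le\big(2\sqrt S+\sqrt{2\theta L}\big)\sqrt\lambda\le\sqrt{L\lambda}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{induction}]
We have $\pm V(x)\le C\epsilon\,(K-e_K+\rho_0)$, so the min-max principle gives $(a_0)$. By $(a_0)$ and \eqref{apriori}, $s_0(y)\le2M/\rho_0=S/2$, which is $(b_0)$. Lemmas~\ref{L3} and~\ref{L2}, applied alternately, complete the proof.
\end{proof}

By $(a_J)$, $\tilde\Phi$ is a multiple of $\varphi_J$, so that $\xi_J=\xi$. Thus $(c_J)$ is inequality \eqref{S'} for $H_J^\xi$. In other words, $H_J$ satisfies \eqref{S}, with a constant $L$ independent of $J$ and with a vector $\xi=\xi^{(J)}$ of norm at most $\sqrt M$.

As $J\to\infty$, $\inf\sigma(H_J+V(y))\to E(y)$ for each $y$. Any weak limit point $\xi$ of $(\xi^{(J)})$ therefore satisfies \eqref{S} for $H$. This proves (i).

\subsection{End of the proof of Theorem~\ref{thm3}}

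Statements (ii) and (iii) follow from Proposition~\ref{criterion}.

Let $\Phi$ be any normalized ground state of $H^\xi$. Then $\la N_{ph}\ra_\Phi\le C\epsilon$. By \eqref{f3} we have $H^\xi\ge K-C\epsilon(N_D+1)$, and clearly $E\le e_K$. With \eqref{apriori} this gives $\la K-e_K\ra_\Phi\le C\epsilon$. For small $\epsilon$, $\Phi$ is thus not orthogonal to the product of $\varphi_K$ and the photon vacuum. The ground state space of $H^\xi$ is therefore one-dimensional. If $H$ has a ground state, it is unitarily equivalent to $H^\xi$, and (iv) follows.

Finally, the vacuum is a simple ground state of $d\Gamma(H_D)$, with gap $E_0$. Since $H_I^{(2)}$ is relatively bounded, the hypothesis on $K$ holds for small $|g_2|$, and $M$, $\rho_0$, $\rho_0^{-1}$ stay bounded. \qed

\subsection{Proof of Corollary~\ref{cor}}

We have $|G(k)|\le|\Lambda|^2|\kappa(k)|\,|k|^{-1/2}$, so $C_0$ and $C_1$ are finite. By Hardy's inequality, $|x-x'|^{-1}(\Lambda\otimes\Lambda)$ is Hilbert-Schmidt. Hence $(\Lambda\otimes\Lambda)|x-x'|^{-1}(\Lambda\otimes\Lambda)$ is of trace class. This operator gives the quartic kernels of $H_I^{(2)}$. The quadratic kernels produced by Wick ordering are partial traces of its products with bounded operators. All kernels are thus square summable, and Theorem~\ref{thm3} applies.

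The map $T$ commutes with $H_D$ and $\Lambda$, and $T\boldsymbol\alpha T^{-1}=-\boldsymbol\alpha$. On photon states, viewed as transversal vector fields, consider the map $f(k)\mapsto-\overline{f(-k)}$. Let $\Theta$ be the antiunitary operator on $\F$ induced by these two maps. It preserves $H_0$ and $\varrho$. It changes the sign of the current and, since $\kappa$ is real and even, that of the vector potential. So $\Theta$ commutes with $H$.

Let $y$ be the real or the imaginary part of $G(k)$. Then $\Theta V(y)\Theta^{-1}=-V(y)$, and hence $E(ty)=E(-ty)$ for $t\in\er$. Since $\xi=\nabla E(0)$, we get $\xi\cdot G(k)=0$. Thus \eqref{crit} holds. \qed

\section{Proof of Theorem~\ref{thm5}}

We write $g_1$ explicitly again. The first lemma is a version of the argument of \cite{AHH,DG}.

\begin{lem}\label{absence}
Let $g_1\ne0$ and $G(k)=f(k)y+R(k)$, where $y\in\cS$, $f\in L^2$, $f/\omega\notin L^2$ and $|R|/\omega\in L^2$. Then every ground state $\Phi$ of $H$ satisfies $\la V(y)\ra_\Phi=0$.
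\end{lem}

\begin{proof}
Let $P$ be the projection onto the ground states. If $\la V(y)\ra_\Phi\ne0$, there is $\eta\in\D(N_{ph}^{1/2})$ with $\la\eta,PV(y)\Phi\ra\ne0$. By Lemma~\ref{pull}, the square integrable function $\la\eta,a(k)\Phi\ra$ differs by a square integrable function from
$$
-g_1\frac{f(k)}{\omega(k)}\,\big\la\eta,\omega(k)(H-E+\omega(k))^{-1}V(y)\Phi\big\ra .
$$
The last factor tends to $\la\eta,PV(y)\Phi\ra$ as $k\to0$. Hence $f/\omega\in L^2$, a contradiction.
\end{proof}

\subsection{Proof of (i)}

Let $u\in\HH_+$ be a normalized bound state, and $u'\in\HH_-$ a unit vector. Put $y=|u\ra\la u|$ and $y'=|u\ra\la u'|+|u'\ra\la u|$. Then $V(y)$ is the occupation number of $u$, and $V(y')$ creates or destroys a pair whose electron is in the state $u$. Choose $\delta>0$ with $f1_{\{\omega\ge\delta\}}\ne0$, and set
$$
G(k)=\tfrac12f(k)\big(y+1_{\{\omega\ge\delta\}}(k)\,y'\big).
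$$
The vacuum has zero mean energy and is not an eigenvector of $H$, so $E<0$.

Suppose that $\Phi$ is a normalized ground state. By Lemma~\ref{absence}, the state $u$ is unoccupied in $\Phi$. The interaction then has zero expectation in $\Phi$, and $E=\la H_0\ra_\Phi\ge0$. This is a contradiction. \qed

\subsection{Proof of (ii)}

\emph{The cutoff.} Let $u_1,u_2$ be the bound states $2p_{3/2}$ and $3d_{5/2}$ with $m_j=\frac32$. The dipole matrix element $\la u_1,x_3u_2\ra$ is not zero. Indeed its angular factor does not vanish, and in each state the two radial functions have constant and opposite signs. Since $\alpha_3=i[H_D,x_3]$ and the two energies differ, $\la u_1,\alpha_3u_2\ra\ne0$. Hence some normalized linear combination $u$ of $u_1$ and $u_2$ has
$$
\tau=\la u,\alpha_3u\ra\ne0,\qquad\bar e=\la u,H_Du\ra<m_0\le2E_0 .
$$
The vector $Tu$ has $m_j=-\frac32$. Let $\Lambda$ be the projection onto the span of $u$ and $Tu$, and let $\kappa=1_{\{|k|\le\rho\}}$ with $\rho$ small. This cutoff is admissible.

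The matrices $\alpha_1,\alpha_2$ change $m_j$ by one unit, and $\alpha_3$ preserves it. Therefore $\Lambda\alpha_1\Lambda=\Lambda\alpha_2\Lambda=0$ and $\Lambda\alpha_3\Lambda=\tau y$, where $y=|u\ra\la u|-|Tu\ra\la Tu|$. It follows that
$$
G=fy+R,\qquad f(k)=\tau\,\kappa(k)|k|^{-1/2}\varepsilon_3(k),\qquad\|V(R(k))\|+|R(k)|\le C\kappa(k)|k|^{1/2}.
$$
Here $\varepsilon_3$ is the third component of $\varepsilon$, and $f/\omega\notin L^2$.

The operator $q=V(y)$ is the difference of the occupation numbers of $u$ and $Tu$. The Coulomb term $H_I^{(2)}$ is bounded, involves only these two modes, and conserves their total occupation. By time reversal invariance it equals a constant $w_0$ on the subspace $q^2=1$.

Let $\lambda=10m_0+2|g_2|\,\|H_I^{(2)}\|$, and define $g_1>0$ by $g_1^2\|\omega^{-1/2}f\|^2=\lambda$. Then $g_1^2$ is proportional to $1/\rho$, and
\begin{equation}\label{small}
g_1^2\int\frac{|R|^2}{\omega}\,\d k=O(\rho^2),\qquad g_1^2\int\frac{|R|^2}{\omega^2}\,\d k=O(\rho).
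\end{equation}

\emph{Energy bounds.} By \eqref{f3} and \eqref{small},
\begin{align*}
H&\ge d\Gamma(H_D)+g_2H_I^{(2)}-\lambda q^2-O(\rho)\\
&\ge d\Gamma(H_D)+10m_0(1-q^2)+g_2w_0-\lambda-O(\rho).
\end{align*}
For an upper bound, let $\Psi$ be the state with one electron in $u$ and no other particle. By \eqref{same} with $\xi=\xi_\Psi$,
$$
E\le\la H^\xi\ra_\Psi=\bar e+g_2w_0-g_1^2\int\frac{|\xi\cdot G|^2}\omega\,\d k=\bar e+g_2w_0-\lambda+O(\rho).
$$

Suppose that $H$ has a ground state. The operator $H$ commutes with $N_D$ and with the third component $M_D+M_{ph}$ of the total angular momentum. We can thus choose a normalized ground state $\Phi$ which is an eigenvector of both. For small $\rho$, the two bounds give
$$
\la d\Gamma(H_D)\ra_\Phi+10m_0\la1-q^2\ra_\Phi<m_0 .
$$
Hence $\la q^2\ra_\Phi>\frac9{10}$ and $N_D\Phi=\Phi$.

\emph{The photons carry almost no angular momentum.} Let $p$ be the projection onto the one-photon states with nonzero angular momentum about the third axis. By Lemma~\ref{pull},
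$$
a(k)\Phi=-g_1f(k)(H-E+\omega)^{-1}q\Phi-g_1(H-E+\omega)^{-1}V(R(k))\Phi .
$$
The transversal vector field associated with $f$ is invariant under rotations about the third axis. The first term is $f(k)$ times a function of $|k|$, so $p$ annihilates it on each region $\omega>\delta$. By \eqref{small}, $\la d\Gamma(p)\ra_\Phi=O(\rho)$. The probability in $\Phi$ that $M_{ph}\ne0$ is therefore $O(\rho)$.

\emph{Conclusion.} In the sector $N_D=1$, the value $q=\pm1$ implies $M_D=\pm\frac32$. For at least one sign, $\pm\frac32$ differs from the eigenvalue of $M_D+M_{ph}$ on $\Phi$. That value of $q$ forces $M_{ph}\ne0$, and so has probability $O(\rho)$. Thus $|\la q\ra_\Phi|\ge\frac9{10}-O(\rho)$. For small $\rho$ this contradicts Lemma~\ref{absence}. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{field}}

Let $\Psi_1=(N_D+1)^{1/2}\Psi$. By Lemma~\ref{wick} and the Cauchy-Schwarz inequality,
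$$
\Big\|\int v(k)^*a(k)\Psi\,\d k\Big\|\le c\int|G(k)|\,\|a(k)\Psi_1\|\,\d k\le c\,C_1\|H_{ph}^{1/2}\Psi_1\| .
$$
The commutation relations give
\begin{align*}
\Big\|\int v(k)a^*(k)\Psi\,\d k\Big\|^2
&=\int\|v(k)\Psi\|^2\d k+\iint\la v(k)a(k')\Psi,v(k')a(k)\Psi\ra\,\d k\,\d k'\\
&\le c\,C_0^2\|\Psi_1\|^2+c\,C_1^2\|H_{ph}^{1/2}\Psi_1\|^2 .
\end{align*}
This proves \eqref{f1}. Inequality \eqref{f2} follows from
$$
|\la\phi(v)\ra_\Psi|\le2\int\|v(k)\Psi\|\,\|a(k)\Psi\|\,\d k\le c\,C_0\|\Psi_1\|\,\|N_{ph}^{1/2}\Psi\| .
$$
Expanding $\int\omega\,\|(a(k)+v(k)/\omega)\Psi\|^2\d k\ge0$ gives \eqref{f3}. \qed

\subsection{Proof of Lemma~\ref{pull}}

Since $\Phi\in\D(H_{ph})$, the vector $a(k)\Phi$ is defined for a.e.\ $k$. Let $\mathcal C\subset\D(H_0)$ be a countable set of vectors with finitely many particles, dense in the graph norm. For $\eta\in\mathcal C$ and a bounded function $f$ with compact support in $\{k\ne0\}$,
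$$
(H-E)a^*(f)\eta=a^*(f)(H-E)\eta+a^*(\omega f)\eta+\int f(k)v(k)^*\eta\,\d k .
$$
Take the scalar product with $\Phi$. Since $f$ is arbitrary, we obtain for a.e.\ $k$ and all $\eta\in\mathcal C$
$$
\la(H-E+\omega(k))\eta,a(k)\Phi\ra=-\la\eta,v(k)\Phi\ra .
$$
This identity extends to all $\eta\in\D(H)$, and the lemma follows. \qed

\end{document}
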